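\documentclass[letterpaper,11pt]{amsart}
\title[A Bayesian network and one independence statement]{The Consequences of a Bayesian Network and One Marginal Independence Statement Have a Complete Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{abstract}
We determine all conditional independence statements that follow from a Bayesian network together with one statement that some groups of its variables are mutually independent. The answer is a graphical criterion extending $d$-separation. It can be checked in polynomial time for distributions with a positive density, and is PSPACE-complete for arbitrary distributions. For Gaussians the same implication problem is complete for the universal theory of the reals. We also show that no finite list of rules gives all Gaussian consequences of a network and one conditional statement, which disproves a conjecture of Drton, Henckel, Hollering and Misra. The main tool is a twisted double cover of the network.
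\end{abstract}

\maketitle

\section{Introduction}

For which sets of conditional independence statements can one find all the consequences? In general this cannot be done. There is no finite axiomatization for discrete variables, by Studen\'y \cite{Studeny1992}, and Sullivant \cite{Sullivant} showed that restricting to Gaussians does not produce one. The discrete implication problem is undecidable \cite{KY,Li2023}. The Gaussian problem, with disjunctions allowed as conclusions, is complete for the class $\forall\rr$ given by the universal theory of the reals \cite{Boege}.

The classical positive results concern special sets of premises. The consequences of a Bayesian network are given by $d$-separation \cite{GP,VP}. Implication among marginal statements has a finite axiomatization \cite{GPP}, and so does implication from two statements \cite{Studeny1997}. These results do not combine easily: Li \cite{Li2024} proved that implication from two Bayesian networks is already undecidable. Drton, Henckel, Hollering and Misra \cite{DHHM} asked whether there are models of intermediate complexity between graphical models and the general case. They proposed to study a network with one extra statement, which is what one meets when a causal model violates faithfulness. They obtained partial results for Gaussians and an extra statement about two single variables, and conjectured that the gaussoid axioms then give all consequences.

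In this note we solve the problem when the extra statement is a marginal independence among any number of groups of variables. Let $G$ be a directed acyclic graph. Let $A_1,\ldots,A_k$ be disjoint sets of nodes, which need not cover $G$, and let $I,J,D$ be three disjoint sets of nodes. Consider the implication
\begin{equation}\label{eq:main}
\left.\begin{array}{l}
X \mbox{ is Markov to } G\\
X_{A_1},\ldots,X_{A_k} \mbox{ are mutually independent}
\end{array}\right\}
\quad\Longrightarrow\quad X_I\ind X_J\mid X_D .
\end{equation}
Random variables take values in standard Borel spaces, and densities are taken with respect to products of $\sigma$-finite measures. In Section \ref{sec:proof} we attach to these data two graphs $W^+\subseteq W$, obtained by pruning $k+1$ linked copies of $G$, and say when such a graph is \emph{blocked}. Our main result is:

\begin{thm}\label{thm:big}\hfill
\begin{enumerate}
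\item The implication \eqref{eq:main} holds for all random variables if and only if $W$ is blocked. When it fails, it fails for the uniform distribution on a finite vector space over $\ff_2$. Deciding whether it holds is PSPACE-complete, even for $k=2$.
\item The implication \eqref{eq:main} holds for all distributions with a strictly positive density if and only if $W^+$ is blocked. When it fails, it fails for a strictly positive distribution with finite state spaces. Whether it holds can be decided in polynomial time.
\end{enumerate}
\end{thm}

Regular Gaussians have positive densities, and one might hope, as in \cite{Sullivant}, that a smaller class of distributions has a simpler theory. Here the opposite happens.

\begin{thm}\label{thm:gauss}
Consider regular Gaussian distributions with one real variable at each node.
\begin{enumerate}
\item Deciding \eqref{eq:main} is $\forall\rr$-complete, even for $k=2$.
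\item No finite list of valid inference rules derives all consequences of the $d$-separations of a network and one statement $X_u\ind X_y\mid X_z$ on three nodes. In particular the gaussoid axioms do not, contrary to the conjecture of \cite{DHHM}.
\end{enumerate}
\end{thm}

We do not know whether implication for general random variables remains decidable when the extra statement has a conditioning set.

Theorem \ref{thm:big} rests on three ideas. First, if we take two copies of a network and exchange the edges that leave one group $A_j$ across a suitable cut, the distribution of the variables in the conclusion does not change. Next, this operation can be repeated until a certain quotient graph has only monochromatic cycles. Finally, on such a graph a random even subgraph satisfies the premises, and it is a counterexample whenever the criterion allows one. Duplicating parts of a network is the idea of the inflation technique \cite{WSF}. In the positive case we use the district factorization of Tian and Pearl \cite{TP} in place of the double cover. Parity counterexamples go back at least to \cite{GPP,GP}.

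\section{The Proof}\label{sec:proof}

Fix a topological order of $G$. A family $X$ is \emph{Markov} to $G$ if it is generated in this order by kernels $p_v(dx_v\mid x_{\pa(v)})$. Such a family satisfies all $d$-separation statements of $G$ \cite{LDLL,VP}. We write $\an(T)$ for the set of ancestors of $T$, including $T$.

The nodes in $A_i$ have \emph{color} $i$, and the remaining nodes are \emph{free}. We will use graphs that map to $G$. Their \emph{vertices} lie over \emph{nodes} of $G$ and inherit their colors. In every graph, an edge has the color of its tail, and is free if its tail is free. Paths, walks and cycles ignore directions unless they are called directed. For a set $L$ of vertices, $\pa_j(L)$ is the set of nodes of color $j$ that are parents in $G$ of a node under $L$.

Let $T$ be a set of nodes. The \emph{layered graph} $G_T$ has vertices $(v,i)$ for $v\in\an(T)$ and $0\le i\le k$. Each edge $u\to v$ gives the edges $(u,i)\to(v,i')$ such that
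$$u \mbox{ is free and } i=i', \qquad\mbox{or}\qquad u \mbox{ has color } j \mbox{ and } i,i'\in\{0,j\}.$$
The \emph{terminals} are the vertices $(t,0)$ with $t\in T$, and $(t,j)$ with $t\in T\cap A_j$. A vertex $(v,i)$ is \emph{foreign} if $i\neq0$ and $v$ has a color different from $i$. We identify a set of vertices with the subgraph it induces. Its \emph{cells} are its connected components under free edges. Each cell lies in one layer.

\begin{defn}\label{def:viable}
A set $Z$ of vertices of $G_T$ is \emph{viable} if
\begin{enumerate}
\item[(V1)] each cell in layer $0$ contains a free terminal,
\item[(V2)] each vertex of $Z$ that is not foreign is a terminal or has a child in $Z$, and
\item[(V3)] each foreign vertex $(v,i)$ of color $j$ in a cell $L$ satisfies $v\in R(\pa_j(L))$.
\end{enumerate}
Let $W(T)$ be the union of all viable sets, and for $U\subseteq A_j$ let
$$R(U)=\{v\in A_j : (v,j)\in W(U)\}.$$
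Define $W^+(T)$ in the same way, with $\pa_j(L)$ in place of $R(\pa_j(L))$ in (V3).
\end{defn}

The definition is recursive. It is well founded because all nodes of $\pa_j(L)$ precede the last node of $T$, and \emph{induction on $T$} will always refer to this last node. We have $U\subseteq R(U)\subseteq\an(U)$. By induction $R$ is monotone, so the condition imposed on a given vertex stays true when $Z$ grows. Hence $W(T)$ is viable. It is computed by starting from $G_T$ and repeatedly deleting a vertex whose condition fails. The same holds for $W^+(T)$.

Now add to $G$ two free nodes $a$ and $b$, with parent sets $I$ and $J$. For both classes of distributions in Theorem \ref{thm:big}, we may replace the conclusion of \eqref{eq:main} by $X_a\ind X_b\mid X_D$. Indeed, the old conclusion implies the new one. If the old one fails, then the new one fails for noisy indicators $X_a$, $X_b$ of suitable events about $X_I$, $X_J$. Put
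$$T_0=\{a,b\}\cup D,\qquad W=W(T_0),\qquad W^+=W^+(T_0).$$
A path is \emph{open} if none of its edges has its tail over $D$. We call $W$ or $W^+$ \emph{blocked} if it contains no open path from $(a,0)$ to $(b,0)$. When there are no colors, this is $d$-separation.

\begin{ex}
Let $G$ have the edges
$$p\to g\to g'\to r,\qquad g\leftarrow f\to q\leftarrow f'\to r,$$
and take $A_1=\{p,q,r\}$, $A_2=\{g,g'\}$ and the conclusion $X_p\ind(X_q,X_r)$. A path from $a$ to $b$ must use the foreign vertex over $g$ in the cell $L=\{g,f,q,f',r\}$ of layer $1$. Here $\pa_2(L)=\{g'\}$ and $g\in R(\{g'\})$. So $W^+$ is blocked and $W$ is not. The conclusion therefore holds for positive densities. It fails when $X_p,X_f,X_{f'}$ are independent fair bits and, modulo $2$,
$$X_g=X_{g'}=X_p+X_f,\qquad X_q=X_f+X_{f'},\qquad X_r=X_{g'}+X_{f'}.$$
\end{ex}

\begin{lemma}\label{lem:forward}
In $W(T)$ or $W^+(T)$, the last vertex of a cell in layer $i\ne0$ has color $i$. Consequently the cell is joined, by free edges and edges of color $i$, to layer $0$ or to a terminal of color $i$.
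\end{lemma}

\begin{proof}
The last vertex of the cell $L$ is not free, since it would then have a child in $L$. It is not foreign, since $R(\pa_j(L))$ consists of earlier nodes. So it has color $i$, and it is a terminal or has a child in layer $0$ or $i$. If the child is in layer $i$, repeat the argument with its cell, whose last vertex is later.
\end{proof}

\subsection{Split diagrams}

We first show that $W(T)$ summarizes a family of larger graphs, on which distributions can be built.

\begin{defn}
A \emph{diagram} for $T$ is a finite directed graph $\Gamma$ with a map to $G$ taking edges to edges, and a set of vertices over $T$ called terminals, such that every other vertex has a child. Let $\Gamma^\infty$ be $\Gamma$ with a new vertex $\infty$ and an edge $t\to\infty$ for each terminal $t$. The \emph{districts} are the components of $\Gamma^\infty$ under free edges, and the \emph{root} is the district containing $\infty$. Let $Q(\Gamma)$ be the multigraph whose vertices are the districts and whose edges are the colored edges of $\Gamma^\infty$.

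The diagram is \emph{split} if every cycle of $Q(\Gamma)$ is monochromatic, including cycles of length two. It is \emph{strongly split} if, at each district other than the root, all edges that are not loops have the same color.
\end{defn}

Every vertex of a diagram lies over $\an(T)$, and strongly split diagrams are split. In a split diagram:
\begin{equation}\label{eq:paths}
\begin{array}{c}
\mbox{if two districts are joined in $Q(\Gamma)$ by a path of color $j$,}\\
\mbox{then every path between them has color $j$.}
\end{array}
\end{equation}
Indeed, each edge of the second path either belongs to the first or lies on a cycle with one of its edges.

Give the root the \emph{label} $0$. Give any other district the label $i$ if a path of color $i$ joins it to the root. By \eqref{eq:paths}, a district has at most one label. Send a vertex over $v$ in a district with label $i$ to $(v,i)$, and let $N(\Gamma)\subseteq G_T$ be the image. Call an edge of $\Gamma^\infty$ \emph{near} if it is a free edge in a labeled district, or if it has color $i$ and meets a district with label $0$ or $i$. In the second case both of its ends have label $0$ or $i$. So near edges of $\Gamma$ are sent to edges of $G_T$, and the tail of a near edge into $\infty$ is sent to a terminal.

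\begin{lemma}\label{lem:down}
If $\Gamma$ is a split diagram for $T$, then $N(\Gamma)\subseteq W(T)$. If $\Gamma$ is strongly split, then $N(\Gamma)\subseteq W^+(T)$.
\end{lemma}

\begin{proof}
We show that $N(\Gamma)$ is viable, by induction on $T$. Every vertex of $\Gamma$ in the root is joined to a free terminal by free edges, which gives (V1). If the image of a vertex is not foreign, then all edges out of that vertex are near, which gives (V2).

For (V3), let $x$ be a vertex over $v\in A_j$ in a district $K$ with label $i\notin\{0,j\}$, and put $U=\pa_j(K)$. The image of $K$ lies in one cell, so it is enough to show that $v\in R(U)$. Choose an edge $x\to y$ of $\Gamma^\infty$. If $y\in K$, then $v\in U$. This is always so when $\Gamma$ is strongly split.

Otherwise let $H$ be the component of $Q(\Gamma)-K$ containing the district of $y$. By \eqref{eq:paths}, all edges between $K$ and $H$ have color $j$. Since $K$ has label $i$, the root is not in $H$. Form a diagram $\Delta$ for $U$ as follows. Take the subgraph of $\Gamma$ on the districts in $H$, let the terminals be the vertices with a child in $K$, and add a new vertex $x'$ over $v$ with the single edge $x'\to y$. Apart from this pendant edge, $Q(\Delta)$ is a subgraph of $Q(\Gamma)$, with $K$ as its root. So $\Delta$ is split.

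A directed path from $y$ to $\infty$ in $\Gamma^\infty$ can leave $H$ only by entering $K$. Thus $Q(\Delta)$ contains a path from the district of $y$ to the root, and by \eqref{eq:paths} in $Q(\Gamma)$ this path has color $j$. Hence the district $\{x'\}$ has label $j$. By induction $(v,j)\in W(U)$, as required.
\end{proof}

\begin{lemma}\label{lem:up}
The graph $W(T)$ is contained in a split diagram for $T$ with the same terminals, in which each cell in layer $i\neq0$ is a district with label $i$. The graph $W^+(T)$ is contained in the same way in a strongly split diagram.
\end{lemma}

\begin{proof}
Use induction on $T$, and start with $W(T)$ itself. By (V1), layer $0$ lies in the root. A cell in layer $i\ne0$ is a district, all colored edges at it have color $i$, and it has label $i$ by Lemma \ref{lem:forward}. So this graph would be a strongly split diagram, except that its foreign vertices have no children.

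Let $x$ be a foreign vertex over $v\in A_j$ in a cell $L$, and put $U=\pa_j(L)$. If $v\in U$, add an edge from $x$ to a vertex of $L$ over a child of $v$. This only adds a loop to $Q$, and it settles the case of $W^+(T)$.

Otherwise $v\in R(U)\setminus U$. Take a new copy $\Delta$ of the diagram containing $W(U)$. It has no free terminals, so layer $0$ of $W(U)$ is empty. The vertex $(v,j)$ is not a terminal, so it has a child $y$ in a district with label $j$. Replace each edge $t\to\infty$ of $\Delta^\infty$ by an edge from $t$ to a vertex of $L$, which is possible as $t$ lies over $U$. Then add the edge $x\to y$. The first step glues the root of $Q(\Delta)$ to $L$, and creates no cycles. The second adds an edge of color $j$ between two districts joined by a path of color $j$. By \eqref{eq:paths}, all cycles remain monochromatic. Do this for each foreign vertex of $W(T)$.
\end{proof}

\subsection{Parity distributions}

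The next lemma produces all the counterexamples in Theorem \ref{thm:big}.

\begin{lemma}\label{lem:parity}
Let $\Gamma$ be a split diagram for $T_0$ with exactly one terminal over $a$ and one over $b$, and suppose that an open path joins them. Then the premises of \eqref{eq:main} hold, and $X_a\ind X_b\mid X_D$ fails, for the uniform distribution on some $\ff_2$-vector space. If $\Gamma$ is strongly split, the same is true of some strictly positive distribution with finite state spaces.
\end{lemma}

\begin{proof}
Put a bit $z_e$ on each edge $e$ of $\Gamma^\infty$. For a vertex $x$ of $\Gamma$, let $\chi_x=\prod_e(-1)^{z_e}$, the product being over the edges at $x$. Let $d_x\ge1$ be the number of edges out of $x$. For $0<\theta\le1$, the expression $2^{-d_x}(1+\theta\chi_x)$ is a conditional distribution of the outgoing bits given the incoming bits. So
$$P(z)=\prod_{x}2^{-d_x}(1+\theta\chi_x)$$
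is a probability distribution. Let $X_v$ be the list of bits on the edges whose tail lies over $v$. Then $X$ is Markov to $G$, and $X_{A_i}$ is the list of bits on the edges of color $i$.

For $\theta=1$, the vector $z$ is uniform on the cycle space of $\Gamma^\infty$. Forgetting the free edges maps this space linearly onto the cycle space of $Q(\Gamma)$. The latter is spanned by monochromatic cycles, so it is the direct sum of its parts of each color. Hence the $X_{A_i}$ are mutually independent.

For $\theta<1$, the distribution is strictly positive. Expand the product and sum over the bits on free edges. The term indexed by a set of vertices survives only if that set is a union of districts other than the root. So the law of the colored bits is proportional to
$$\prod_{K\neq\,\mathrm{root}}\Bigl(1+\theta^{\#K}\prod_{x\in K}\chi_x\Bigr).$$
The factor of $K$ involves only edges with exactly one end in $K$. If $\Gamma$ is strongly split, each factor involves one color, and again the $X_{A_i}$ are mutually independent.

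Finally, for any $\theta$, condition on $X_D=0$. This deletes the edges with tail over $D$. Let $C$ be the component of what remains of $\Gamma$ that contains the terminals over $a$ and $b$. The only edges left that join $C$ to the rest of $\Gamma^\infty$ are the edges from these two terminals to $\infty$. Their bits $\alpha,\beta$ are coordinates of $X_a,X_b$, and the same expansion shows that their law is proportional to $1+\theta^{\#C}(-1)^{\alpha+\beta}$. So they are dependent.
\end{proof}

\subsection{Double covers}

For the converse, we must extract a split diagram from an arbitrary distribution. Fix $X$ satisfying the premises of \eqref{eq:main}. Call a walk in $\Gamma^\infty$ \emph{plain} if it starts at $\infty$ and all of its colored edges have the same color.

\begin{defn}
A \emph{simulation} is a diagram $\Gamma$ for $T_0$, with random variables $Y$ Markov to $\Gamma$, such that
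\begin{enumerate}
\item[(S1)] there is exactly one terminal over each node of $T_0$, and no vertex has two parents over the same node,
\item[(S2)] the variables at the terminals have the law of $X_{T_0}$, and the $k$ color classes of $Y$ are mutually independent, and
\item[(S3)] if an edge of a plain walk has its tail over $D$, then that tail is a terminal.
\end{enumerate}
It is \emph{positive} if $Y$ has a positive density. A \emph{refinement} of it is a simulation $\Gamma'$ with a graph map $\Gamma'\to\Gamma$ over $G$ taking terminals to terminals.
\end{defn}

The restriction of $X$ to $\an(T_0)$ is a simulation. To \emph{trim} a network is to delete the vertices that are not ancestors of terminals. The remaining variables are Markov to the remaining graph. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:twist}
A simulation that is not split has a refinement that is not an isomorphism.
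\end{lemma}

\begin{proof}
Take a cycle of $Q(\Gamma)$ with two edges $e,f$ of different colors, and let $j$ be the color of $e$. Removing $e$ and $f$ leaves two arcs. Let $S$ be the union of the districts on an arc that avoids the root. Define the \emph{side} $s(x)\in\zz_2$ of a vertex of $\Gamma^\infty$ to be $1$ on $S$ and $0$ elsewhere. Every edge between the sides is colored. Put $\varepsilon=1$ on the edges of color $j$ between the sides, and $\varepsilon=0$ on all other edges of $\Gamma^\infty$. On our cycle, only $e$ has $\varepsilon=1$.

Let $\widetilde\Gamma$ have vertices $(x,n)$ for $x\in\Gamma$ and $n\in\zz_2$. Each edge $x\to y$ of $\Gamma$ gives the two edges $(x,n)\to(y,n+\varepsilon(x\to y))$. The terminals are the vertices $(t,\varepsilon(t\to\infty))$. Generate random variables on $\widetilde\Gamma$ by using the kernel of $x$ at both copies of $x$, and let $\Gamma'$ be the result of trimming. It satisfies (S1).

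To prove (S2), let $B$ be the set of vertices of $\Gamma$ of color $j$, let $A$ be the set of other colored vertices, and put $O=A\cup B$. Let $F_s$ be the set of free vertices of $\Gamma$ on side $s$. In $\widetilde\Gamma$, put
$$A^n=A\times\{n\},\qquad B^n=\{(x,n+s(x)):x\in B\},\qquad F_s^n=F_s\times\{n\}.$$
Call $F_s^n\cup A^n\cup B^{n+s}$ a \emph{view} of side $s$. It is a copy of $F_s\cup O$. If $x$ is on side $s$, this view contains $(x,n)$ and all of its parents.

We claim that the law on $\widetilde\Gamma$ is the following. The variables on $A^0,A^1,B^0,B^1$ are independent, with the laws of $Y_A,Y_A,Y_B,Y_B$. Given these, the four sets $F_s^n$ are independent, and the law of $F_s^n$ is that of $Y_{F_s}$ given $Y_O$, evaluated at the variables on $A^n\cup B^{n+s}$. Under this law each view is distributed as $Y_{F_s\cup O}$, because $Y_A\ind Y_B$. So identities that hold almost surely for $Y$ may be used within a view.

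We prove the claim for each initial segment of a topological order of $\Gamma$. Let $x$ be the next vertex, let $s$ be its side, and let the subscript $<$ denote restriction to earlier vertices. We must show that adding $x$ multiplies the claimed law by the kernel $p_x$ at each of its two copies. If $x$ is free, this is the Markov property of $Y$, applied in the two views of side $s$.

Suppose that $x\in A$; the case $x\in B$ is identical. In the initial segment ending at $x$, each path from $x$ to $F_{1-s,<}$ uses an edge between the sides. The tail of that edge is a noncollider in $O_<$. Hence $Y_x\ind Y_{F_{1-s,<}}\mid Y_{O_<}$, and the conditional laws of the two sets $F^n_{1-s}$ do not change. Each copy of $x$ lies in exactly one view of side $s$, and each such view contains one copy. In that view,
$$p(dy_x\mid y_{A_<})\;p(dy_{F_{s,<}}\mid y_{O_<},y_x)
\;=\;p(dy_{F_{s,<}}\mid y_{O_<})\;p_x(dy_x\mid y_{\pa(x)}).$$
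Indeed, $Y_A\ind Y_B$ gives $p(dy_x\mid y_{A_<})=p(dy_x\mid y_{O_<})$, so both sides are the law of $(Y_x,Y_{F_{s,<}})$ given $Y_{O_<}$. This proves the claim.

The claim shows that the color classes remain mutually independent. All terminals lie in the view $F_0^0\cup A^0\cup B^0$, so their law is unchanged. This is (S2).

For (S3), suppose that a plain walk for $\Gamma'$ uses an edge with tail $(x,n)$ over $D$. The walk projects to a plain walk for $\Gamma$, so $x$ is a terminal. If the walk has no edge of color $j$, its second coordinate is always $0$, and $\varepsilon(x\to\infty)=0$. If it has an edge of color $j$, its second coordinate changes exactly when it changes sides, so $n=s(x)$. In this case $x$ has color $j$, or is free and lies in the root, so $\varepsilon(x\to\infty)=s(x)$. In both cases $(x,n)$ is a terminal.

If $\Gamma'\to\Gamma$ were an isomorphism, each $x$ would have a single lift $(x,n(x))$. With $n(\infty)=0$, we would get $\varepsilon(x\to y)=n(x)+n(y)$ for every edge of $\Gamma^\infty$. Then $n$ would be constant on districts, and $\varepsilon$ would sum to zero around our cycle. This is a contradiction.
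\end{proof}

With a positive density, a single district can be taken apart.

\begin{lemma}\label{lem:positive}
A positive simulation that is not strongly split has a positive refinement that is not an isomorphism.
\end{lemma}

\begin{proof}
Let $K$ be a district, other than the root, that is joined to other districts by edges of at least two colors. Let $O$ be the set of colored vertices, and let $p_x$ now denote conditional densities. We use the identity of Tian and Pearl \cite{TP}:
$$q\;:=\;\int\prod_{x\in K}p_x\;dy_{K\setminus O}\;=\;\prod_{x\in K\cap O}p(y_x\mid y_{O_{<x}}).$$
To see it, note that the density of the colored variables in an initial segment is a product of such integrals, one for each district. Adding $x$ changes only the factor of its own district, so the product on the right telescopes. By positivity, the identity holds almost everywhere on the whole product space.

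The color classes are independent, so each factor on the right involves one color. Collecting factors gives $q=q_1\cdots q_k$, where $q_i$ involves only color $i$ and is a probability density in the variables of color $i$ in $K$. Thus $q_i$ is obtained from $q$ by integrating out the other colors in $K$. So it depends only on vertices of color $i$ that lie in $K$ or have a child in $K$.

Replace $K$ by copies $K_1,\ldots,K_k$, each with all the internal edges and kernels of $K$. Attach each edge of $\Gamma^\infty$ of color $i$ with exactly one end in $K$ to $K_i$ only. For every outside parent of $K$ choose a constant, and use it in place of that parent in the copies where the parent is missing. By Fubini's theorem, almost every choice of constants preserves the identities above. Integrating out the free variables of $K_i$ now gives $q_i$ at its true inputs, times the $q_j$ with $j\ne i$ at constant inputs. So the variables outside $K$, together with the variables of color $i$ in $K_i$ for all $i$, have their old law. For $j\neq i$, the variables of color $j$ in $K_i$ are independent of all other colored variables. Since $K$ has no free terminal, trimming gives a positive network $\Gamma'$ satisfying (S1) and (S2).

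A plain walk can enter $K_i$ only if its color is $i$. Suppose that it uses an edge whose tail is in $K_i$ and lies over $D$. By (S3) for $\Gamma$, the tail is a copy of a terminal. That terminal is not free, so it has color $i$, and its copy in $K_i$ is a terminal of $\Gamma'$. This gives (S3).

If $\Gamma'\to\Gamma$ were an isomorphism, the connected set $K$ would lift into a single $K_i$. All edges joining $K$ to other districts would then have color $i$, contrary to the choice of $K$.
\end{proof}

\begin{lemma}\label{lem:stable}
There is a split simulation. If $X$ has a positive density, there is a strongly split simulation.
\end{lemma}

\begin{proof}
Consider the directed paths of $\Gamma$ that end at a terminal. By (S1), such a path is determined by its image in $G$. Let $\Pi(\Gamma)$ be the set of these images. Every vertex starts such a path, so $\#\Gamma\le\#\Pi(\Gamma)$.

Among all simulations, or all positive ones, choose $\Gamma$ with $\#\Pi(\Gamma)$ minimal, and then with the most vertices. For a refinement $\Gamma'$ in the same class we have $\Pi(\Gamma')\subseteq\Pi(\Gamma)$, so these sets are equal. Every vertex and edge of $\Gamma$ lies on a directed path to a terminal, and therefore has a preimage in $\Gamma'$. By maximality, $\Gamma'\to\Gamma$ is an isomorphism. Now apply Lemma \ref{lem:twist} or Lemma \ref{lem:positive}.
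\end{proof}

\begin{lemma}\label{lem:path}
If $X_a\ind X_b\mid X_D$ fails and $\Gamma$ is a split simulation, then $N(\Gamma)$ contains an open path from $(a,0)$ to $(b,0)$.
\end{lemma}

\begin{proof}
By (S2), the terminals over $a$ and $b$ are $d$-connected in $\Gamma$ given the terminals over $D$. No edge of a $d$-connecting path has a terminal over $D$ as its tail. We must also avoid the other vertices over $D$.

Let $Q_0$ be the union of the blocks of $Q(\Gamma)$ that contain the root, where loops and bridges count as blocks. Any two edges of a block lie on a common cycle, so each block is monochromatic. Hence the edges of $Q_0$ are near and its districts are labeled. Our path starts and ends in the root. Whenever it leaves $Q_0$, it does so at a district $K$ other than the root, and it returns at the same district. Replace each such excursion by a path of free edges inside $K$. The tails of these edges are not terminals, because all free terminals lie in the root.

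The resulting walk consists of near edges, and none has a terminal over $D$ as its tail. Each near edge lies on a plain walk, so by (S3) none has its tail over $D$ at all. The image of this walk in $N(\Gamma)$ contains the required path.
\end{proof}

\subsection{Quantified Boolean formulas}

The recursion in Definition \ref{def:viable} can evaluate quantifiers. We reduce from the truth of a formula $\mathsf{Q}_1x_1\cdots\mathsf{Q}_mx_m\,\varphi$ with $\varphi$ in conjunctive normal form, which is PSPACE-complete \cite{SM}.

\begin{lemma}\label{lem:hard}
For $k=2$, deciding whether $W$ is blocked is PSPACE-hard.
\end{lemma}

\begin{proof}
Let $U\subseteq A_j$, and let $j'$ be the other color. By (V1) and Lemma \ref{lem:forward}, $W(U)$ lies in layer $j$. Call a node $v$ \emph{active} if $(v,j)\in W(U)$. By maximality, an ancestor of $U$ is active exactly when its condition (V2) or (V3) holds after it is added to $W(U)$.

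We first build gates. Their inputs $u,w$ and output $z$ have color $j$, and their new nodes are not in $U$. If $z$ has just the children $u$ and $w$, it is active exactly when $u$ or $w$ is. For a conjunction, use
$$z\to g\to t\to u,\qquad t'\to w,\qquad g\leftarrow f\to t'\leftarrow f'\to t,$$
where $t,t'$ have color $j$, the node $g$ has color $j'$, and $f,f'$ are free. The nodes $t$ and $t'$ are active exactly when $u$ and $w$ are, respectively. When $g$ is added to $W(U)$, its cell $L$ contains $t$ exactly when both are active. In that case $\pa_{j'}(L)=\{g\}$, and otherwise $\pa_{j'}(L)=\emptyset$. So $g$, and hence $z$, is active exactly when both $u$ and $w$ are.

Let $\mathcal L$ consist of the $2m$ literals and an extra symbol $*$. For $\Lambda\subseteq\mathcal L$, let $\varphi_m(\Lambda)$ say that $\Lambda$ meets every clause. Let $\varphi_{i-1}(\Lambda)$ be the conjunction or disjunction, according to $\mathsf{Q}_i$, of $\varphi_i(\Lambda\cup\{x_i\})$ and $\varphi_i(\Lambda\cup\{\neg x_i\})$. The formula is true exactly when $\varphi_0(\{*\})$ is.

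The graph has levels $0,\ldots,m$ of alternating colors. Level $i$ has nodes $y^i_\ell$ for $\ell\in\mathcal L$ and a node $s^i$, all of its color. The node $s^m$ is the output of a circuit of gates computing $\varphi_m$ from the inputs $y^m_\ell$. For $1\le i\le m$, $\xi\in\{x_i,\neg x_i\}$ and $\ell\in\mathcal L$, add
$$y^i_\ell\to w_{\xi,\ell}\to y^{i-1}_\ell,\qquad y^i_\xi\to w_{\xi,*},\qquad
z_\xi\to g_\xi\to s^i,\qquad g_\xi\leftarrow f_\xi\to w_{\xi,\ell}.$$
Here $f_\xi$ is free, $g_\xi$ has the color of level $i$, and $z_\xi$ and $w_{\xi,\ell}$ have the color of level $i-1$. Let $s^{i-1}$ be the output of the gate for $\mathsf{Q}_i$ with inputs $z_{x_i}$ and $z_{\neg x_i}$. The graph is acyclic and has polynomial size.

Write $y^i_\Lambda=\{y^i_\ell:\ell\in\Lambda\}$. We claim that, for $*\in\Lambda$,
$$s^i\in R(y^i_\Lambda)\iff\varphi_i(\Lambda).$$
The node $y^i_\ell$ is an ancestor of $y^i_\Lambda$ only if $\ell\in\Lambda$, so the gates prove this for $i=m$. Now work in $W(y^{i-1}_\Lambda)$. The node $w_{\xi,\ell}$ is active exactly when $\ell\in\Lambda$, and $f_\xi$ is active. When $g_\xi$ is added, its cell consists of $g_\xi$, $f_\xi$ and these $w_{\xi,\ell}$. The parents of this cell with the color of level $i$ form the set $y^i_{\Lambda\cup\{\xi\}}$. So $z_\xi$ is active exactly when $g_\xi\in R(y^i_{\Lambda\cup\{\xi\}})$. The only child of $g_\xi$ is $s^i$, so this means that $s^i\in R(y^i_{\Lambda\cup\{\xi\}})$. The claim follows by downward induction.

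Take $I=\{s^0\}$, $J=\{y^0_*\}$ and $D=\emptyset$. Since $s^0$ has no parents, $W$ consists of $W(\{y^0_*\})$, the vertices $(a,0)$ and $(b,0)$, and the copy of $s^0$ in the layer of its color. By Lemma \ref{lem:forward}, $W(\{y^0_*\})$ is connected. So $(a,0)$ and $(b,0)$ are joined exactly when $s^0$ has a child in $W(\{y^0_*\})$. This says that $s^0\in R(\{y^0_*\})$, that is, that the formula is true.
\end{proof}

\subsection{Gaussian networks}

A centered regular Gaussian is Markov to $G$ exactly when $X_v=\sum_{u\to v}\lambda_{uv}X_u+\epsilon_v$, with independent nondegenerate Gaussian errors $\epsilon_v$. If $u$ has no parents, then $\Cov(X_u,X_v)/\Var(X_u)$ is the sum, over the directed paths from $u$ to $v$, of the products of their edge weights. We use the following form of Mn\"ev universality.

\begin{thm}\cite{KMM}\label{thm:matroid}
Deciding whether a matroid of rank $3$, given by its bases, is representable over $\rr$ is $\exists\rr$-complete.
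\end{thm}

\begin{lemma}\label{lem:matroid}
From a matroid $M$ of rank $3$ one can construct, in polynomial time, an instance of \eqref{eq:main} with $k=2$ that has a regular Gaussian counterexample if and only if $M$ is representable over $\rr$.
\end{lemma}

\begin{proof}
We may assume that $M$ has no loops. Call its flats of rank $2$ lines. Then $M$ is representable exactly when there are vectors $P_e,L_H\in\rr^3$, indexed by the elements and the lines, with
\begin{equation}\label{eq:incidence}
\langle P_e,L_H\rangle=0\iff e\in H.
\end{equation}
A representation clearly gives such vectors. Conversely, \eqref{eq:incidence} forces $L_H\neq0$, so dependent triples give dependent vectors $P_e$. For a basis $\{e,f,g\}$, the vectors $P_e,P_f,P_g$ pair with the vectors of the three opposite lines in an invertible diagonal matrix, so they are independent.

List the pairs with $e\notin H$ as $(e_1,H_1),\ldots,(e_m,H_m)$. Every element and every line occurs. Let $G$ have the edges
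$$\alpha_i\to d_i\to p_{e_i},\qquad p_e\to z_l\to h_H,\qquad h_{H_i}\to\beta_i,\qquad\alpha_i\to\beta_i$$
for all $i,e,H$ and $l=1,2,3$. Add $\beta_i\to\gamma_i\leftarrow\alpha_{i+1}$ for $i<m$, and $d_i\to\beta_j$ whenever $i\neq j$ and $e_i\notin H_j$. Let $A_1$ consist of the $\alpha_i$, let $A_2$ consist of the $\beta_i$, and let $D$ contain all other nodes. The conclusion is $X_{\alpha_1}\ind X_{\beta_m}\mid X_D$.

Given $X_D$, the inverse covariance matrix of the other variables is tridiagonal in the order $\alpha_1,\beta_1,\ldots,\alpha_m,\beta_m$. The corner entry of its inverse is a nonzero multiple of the product of the entries next to the diagonal. So the conclusion fails exactly when the weights $\mu_i$ of the edges $\alpha_i\to\beta_i$, and the weights of the edges into the $\gamma_i$, are all nonzero.

Let $P_e$ be the vector of weights out of $p_e$, and $L_H$ the vector of weights into $h_H$. Let $c_i,r_i,s_j,w_{ij}$ be the weights of $\alpha_i\to d_i$, $d_i\to p_{e_i}$, $h_{H_j}\to\beta_j$ and $d_i\to\beta_j$, with $w_{ij}=0$ if the last edge is absent. The statement $X_{A_1}\ind X_{A_2}$ says that
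$$\delta_{ij}\mu_i+c_i\bigl(r_is_j\langle P_{e_i},L_{H_j}\rangle+w_{ij}\bigr)=0\qquad\mbox{for all } i,j.$$
In a counterexample, the equations with $i=j$ show that $c_i$, $r_i$, $s_i$ and $\langle P_{e_i},L_{H_i}\rangle$ are nonzero. If $e\in H$, choose $i,j$ with $e_i=e$ and $H_j=H$. Then $i\ne j$ and $w_{ij}=0$, so $\langle P_e,L_H\rangle=0$. This proves \eqref{eq:incidence}. Conversely, given \eqref{eq:incidence}, set $c_i$, $r_i$, $s_i$ and the weights into the $\gamma_i$ equal to $1$, and solve for $\mu_i$ and $w_{ij}$. This gives a counterexample.
\end{proof}

An \emph{inference rule} on $r$ variables says that some elementary statements $p\ind q\mid C$ among these variables imply at least one of some others. It is applied by renaming the variables injectively and adding a common set of further variables to every conditioning set. It is \emph{valid} if all regular Gaussians obey it. The gaussoid axioms are valid rules with $r=3$.

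Let $G_m$ have sources $u,u',v_1,\ldots,v_m$ and three more nodes $x,y,z$. Every source is a parent of $x$. The parents of $y$, and those of $z$, are $x,v_1,\ldots,v_m$. Let $\mathcal S_m$ consist of the elementary $d$-separations of $G_m$ and the statement $u\ind y\mid z$.

\begin{lemma}\label{lem:rules}
For regular Gaussians, $\mathcal S_m$ implies $u\ind y\mid\{z,u'\}$, which is not in $\mathcal S_m$. However, if $m>r+1$, then $\mathcal S_m$ obeys every valid rule on $r$ variables.
\end{lemma}

\begin{proof}
Put $E=\lambda_{ux}X_u+\lambda_{u'x}X_{u'}+\epsilon_x$. Then $X_y=\lambda_{xy}E+Y$ and $X_z=\lambda_{xz}E+Z$, where $(Y,Z)$ is independent of $(X_u,X_{u'},\epsilon_x)$. Expanding gives
$$\sigma_{uy}\sigma_{zz}-\sigma_{uz}\sigma_{yz}
=\Cov(X_u,E)\bigl(\lambda_{xy}\Var(Z)-\lambda_{xz}\Cov(Y,Z)\bigr).$$
The same identity holds for the covariances given $X_{u'}$, with the same right side. This proves the implication. The path $u\to x\to y$ shows that its conclusion is not a $d$-separation.

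Some Gaussian satisfies exactly the $d$-separations of $G_m$ \cite{SGS}. So $\mathcal S_m$ obeys any application of a valid rule that does not mention $u\ind y\mid z$. An application that does mention it involves at most $r+1$ nodes, and so omits some $v_l$. It remains to realize the restriction of $\mathcal S_m$ to the nodes other than $v_l$ by a Gaussian.

Among these nodes, $p\ind q\mid C$ is a $d$-separation exactly when $p$, $q$ and all nodes of $C$ are sources. This follows from the edges of $G_m$, the collider at $x$, and the paths $u\to x\to y$, $u\to x\leftarrow v_l\to y$ and $y\leftarrow v_l\to z$ with their symmetric versions. Consider the correlation matrices near the identity in which the sources are uncorrelated and $\sigma_{uy}=\sigma_{uz}\sigma_{yz}$. All other entries are free parameters, and these matrices satisfy the restriction of $\mathcal S_m$. For any other statement $p\ind q\mid C$, make only the following parameters nonzero.
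\begin{itemize}
\item If $p,q$ are not both sources and $\{p,q\}\ne\{u,y\}$, use $\sigma_{pq}$.
\item If $p,q$ are sources, use $\sigma_{pc}$ and $\sigma_{qc}$ for some $c\in C\cap\{x,y,z\}$, with $c\neq y$ if possible. If this calls for $\sigma_{uy}$, then $z\notin C$, and we use $\sigma_{uz}$ and $\sigma_{yz}$ in its place.
\item If $\{p,q\}=\{u,y\}$ and $z\notin C$, use $\sigma_{uz}$ and $\sigma_{yz}$.
\item If $\{p,q\}=\{u,y\}$ and $C$ contains $z$ and another node $c$, use $\sigma_{uz}$, $\sigma_{zc}$ and $\sigma_{cy}$.
\end{itemize}
In each case the nonzero off-diagonal entries within $\{p,q\}\cup C$ form a path from $p$ to $q$, so the statement fails. Its minor is thus a nonzero polynomial in the parameters, and generic parameters violate all these statements at once.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:big}}: If $W$ or $W^+$ is not blocked, Lemmas \ref{lem:up} and \ref{lem:parity} give a counterexample of the stated kind. Conversely, let $X$ be a counterexample. Lemma \ref{lem:stable} gives a split simulation $\Gamma$, which is strongly split if $X$ has a positive density. By Lemma \ref{lem:path}, $N(\Gamma)$ contains an open path from $(a,0)$ to $(b,0)$. By Lemma \ref{lem:down} this path lies in $W$, or in $W^+$ respectively.

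The deletion procedure after Definition \ref{def:viable} computes $W^+$ in polynomial time. It computes $W$ in polynomial space, since the depth of the recursion is at most the number of nodes and each call stores one set of vertices of a layered graph. Lemma \ref{lem:hard} gives PSPACE-hardness. \qed

\medskip

\noindent{\em Proof of Theorem \ref{thm:gauss}}: The existence of a Gaussian counterexample is expressed by an existential sentence of polynomial size, whose unknowns are the edge weights, the error variances, $\Sigma$ and $\Sigma_{D,D}^{-1}$. Together with Theorem \ref{thm:matroid} and Lemma \ref{lem:matroid}, this proves (1). For any finite list of valid rules and large $m$, Lemma \ref{lem:rules} gives a set of statements that contains the premises and obeys the rules, but omits a consequence. This proves (2). \qed

\end{document}
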